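\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{finalremark}[theorem]{Final remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\proofend}{\hfill$\blacksquare$}
\newcommand{\heading}[1]{\bigskip\stepcounter{section}%
\begin{center}\thesection. {\it #1}\end{center}}

\begin{document}

\title{On the first Pontrjagin class of\\ strongly scalar-flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
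\maketitle

\begin{abstract}
\noindent Dessai showed that if a closed simply-connected scalar-flat
manifold of dimension $\geq 5$ has no metric of positive scalar
curvature, then its first Pontrjagin class pairs non-trivially with a
product of cohomology classes of degree $2$ and $4$. We give a short
proof which avoids the classification of holonomy groups and the
geometry of $G_2$ and $Spin(7)$. Their place is taken by one
eigenvalue computation, based on the Bianchi identity, and the
integrality of weights.
\end{abstract}

\heading{Introduction}
In this paper we simplify the proof of a topological restriction on
scalar-flat manifolds found by Dessai (cf. \cite{De01}). A closed
manifold is {\it strongly scalar-flat} if it has a metric whose scalar
curvature is identically zero, but none whose scalar curvature is
positive. Dessai's restriction is recalled in Theorem \ref{main}. It
contains as a special case the following

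\begin{theorem}\label{firstpont}{\rm\bf (\cite{De01}, Th. 1.1)}
Every simply-connected strongly scalar-flat manifold of dimension
$\geq 5$ has non-zero first real Pontrjagin class.
\end{theorem}

\noindent
By the work of Gromov-Lawson and Stolz (cf. \cite{GrLa80},
\cite{St92}) such a manifold has a parallel spinor. Futaki deduced
that each of its de Rham factors is K\"ahler or has holonomy $Spin(7)$
(cf. \cite{Fu93}), and Dessai's proof starts from this theorem. Behind
it stand Berger's classification of holonomy groups and the
determination of the groups in his list which fix a spinor (cf.
\cite{Be55}, \cite{Wa89}). The proofs of Berger's theorem by Simons
and Olmos (cf. \cite{Si62}, \cite{Ol05}) establish transitivity on the
sphere. To reach the list they need in turn the classification of
transitive actions on spheres.

We keep Futaki's reduction to irreducible factors, but use no
classification of groups, actions or root systems. The point is that a
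Ricci-flat curvature tensor is an eigenvector, with eigenvalue $2$, of
a Casimir-type operator of the holonomy algebra, whatever this algebra
may be. This bounds the length of the long roots from below. If there
is a parallel spinor, the bound determines the shape of a maximal
torus, and three Cartan integers then show that a non-K\"ahler factor
has dimension at most $8$. In dimension $8$ one line of Clifford
algebra suffices, and the holonomy group need not be identified.

Section 2 contains the statements of the main theorem and of the
dimension bound. Both are proved in Section 3. In Section 4 we compare
the argument with earlier work and name the sources of its
ingredients.

\heading{Cohomology of strongly scalar-flat manifolds}
In this section we formulate the two results to be proved. Manifolds
are assumed to be smooth, closed, connected and of positive dimension.
Cohomology has real coefficients, and parallel spinors are understood
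to be non-zero.

\begin{theorem}\label{main}{\rm\bf (\cite{De01}, Th. 2.1)}
On every simply-connected strongly scalar-flat manifold $M$ of
dimension $\geq 5$ there are closed forms $\omega$ and $\Omega$, of
degree $2$ and $4$ respectively, with
$$\langle e^{[\omega]}\cdot e^{[\Omega]}\cdot p_1(M),\mu_M\rangle\neq 0.$$
\end{theorem}

\noindent
The bracket stands for evaluation on the fundamental class $\mu_M$.
The only information on holonomy which the proof requires is the
following weak form of the Berger-Wang list. We shall prove it
directly.

\begin{proposition}\label{bound}
Let $N$ be a simply-connected irreducible Riemannian $Spin$-manifold
with a parallel spinor. Then $N$ is K\"ahler or $6\leq\dim N\leq 8$.
\end{proposition}

\begin{remark}
A parallel spinor alone does not imply the conclusion of Theorem
\ref{main}. That conclusion forces the dimension to be even, so it
fails for Joyce's $7$-manifolds with holonomy $G_2$ (cf.
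{\rm\cite{Jo96}}).
\end{remark}

\heading{Curvature and parallel spinors}
In this section we first derive Theorem \ref{main} from Proposition
\ref{bound} and then prove the proposition. As in \cite{Fu93} and
\cite{De01}, the absence of positive scalar curvature enters through
the $\alpha$-invariant.

\begin{theorem}\label{stolz}{\rm\bf (\cite{GrLa80}, \cite{St92})}
If a simply-connected manifold $M$ of dimension $\geq 5$ has no metric
of positive scalar curvature, then $M$ is $Spin$ and
$\alpha(M)\neq 0$.\proofend
\end{theorem}

\noindent
Everything else we quote is textbook material. The invariant
$\alpha:\Omega_*^{Spin}\to KO_*(pt)$ is a ring homomorphism, and
$KO_6(pt)=KO_7(pt)=0$. A scalar-flat $Spin$-manifold with
$\alpha\neq 0$ has a parallel spinor, and a manifold with a parallel
spinor is Ricci-flat (cf. \cite{Hi74}, \cite{LaMi89}). We also use the
theorems of de Rham and Ambrose-Singer (cf. \cite{Be87}, Chapter 10)
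and basic facts on roots and highest weights (cf. \cite{Hu72}). These
are recalled where they occur.

Inner products are written $(\ ,\ )$. We identify $\so(n)$ with
$\Lambda^2\R^n$ by $(u\wedge v)w=(u,w)v-(v,w)u$. For an orthonormal
basis $e_1,\ldots,e_n$ the elements $e_a\wedge e_b$, $a<b$, are
orthonormal, and we put
$$\eps_i:=e_{2i-1}\wedge e_{2i},\qquad 1\leq i\leq m:=\lfloor n/2\rfloor.$$

\begin{proposition}\label{pont}
Let $N$ be a simply-connected $n$-dimensional Riemannian
$Spin$-manifold with a parallel spinor $\psi$.
\begin{enumerate}
\item There is a closed $(n-4)$-form $\Psi$ with
$\langle[\Psi]\cdot p_1(N),\mu_N\rangle\neq 0$.
\item If $N$ is K\"ahler with K\"ahler form $\kappa$, one may take
$\Psi=\kappa^{m-2}$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof:} Being closed and simply-connected, $N$ is not
flat. As it is Ricci-flat, $n\geq 4$. The class $p_1(N)$ is
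represented by $\frac1{8\pi^2}\sum_{a,b}R_{ab}\wedge R_{ab}$, where
$R_{ab}$ are the curvature $2$-forms. So it suffices to find a closed
form $\Psi$ and a constant $c\neq 0$ with
\begin{equation}\label{definite}
\xi\wedge\xi\wedge\Psi=c\,|\xi|^2\,\vol\qquad\text{for all }\xi=R_{ab}.
\end{equation}

Normalize $|\psi|=1$ and define $\Psi$ by
$\eta\wedge\Psi=\mathrm{Re}\,(\eta\cdot\psi,\psi)\,\vol$ for all
$4$-forms $\eta$. This form is parallel, hence closed. Since $\psi$ is
parallel and $R_{abcd}=R_{cdab}$, we have $\xi\cdot\psi=0$. The
Clifford identity $\xi\cdot\xi=-|\xi|^2+\xi\wedge\xi$ now gives
(\ref{definite}) with $c=1$.

If $N$ is K\"ahler, then $\xi$ is of type $(1,1)$, and it is
orthogonal to $\kappa$ because the Ricci form vanishes. In a suitable
basis $\kappa=\sum\eps_i$ and $\xi=\sum x_i\eps_i$ with $\sum x_i=0$.
Hence
$$\xi\wedge\xi\wedge\kappa^{m-2}=(m-2)!\sum_{i\neq j}x_ix_j\,\vol
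=-(m-2)!\,|\xi|^2\,\vol,$$
which is again (\ref{definite}).\proofend

\bigskip\noindent
{\bf Proof of Theorem \ref{main}:} Fix a scalar-flat metric. By de
Rham's theorem $M$ is a Riemannian product $N_1\times\ldots\times N_r$
of simply-connected irreducible manifolds. By Theorem \ref{stolz} it
is $Spin$ with $\alpha(M)\neq 0$, hence Ricci-flat. So each $N_j$ is a
Ricci-flat $Spin$-manifold with $\alpha(N_j)\neq 0$. In particular
$N_j$ has a parallel spinor, and its dimension is not $6$ or $7$. By
Proposition \ref{bound} it is K\"ahler or $8$-dimensional. In either
case Proposition \ref{pont} provides a (possibly empty) product $y_j$
of classes of degree $2$ or $4$ such that $z_j:=y_j\cdot p_1(N_j)$ is
a non-zero class of top degree on $N_j$.

The class $y:=y_1z_2\cdots z_r$ on $M$ is again a product
$u_1\cdots u_q$ of classes of degree $2$ or $4$. From
$p_1(M)=\sum_jp_1(N_j)$ we get $y\cdot p_1(M)=z_1\cdots z_r$. Thus in
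the polynomial
$$P(t_1,\ldots,t_q):=\langle e^{t_1u_1+\ldots+t_qu_q}\cdot p_1(M),\mu_M\rangle$$
the coefficient of $t_1\cdots t_q$ is
$\langle z_1\cdots z_r,\mu_M\rangle\neq 0$. Choose $t\in\R^q$ with
$P(t)\neq 0$, and let $\omega$ and $\Omega$ represent the parts of
$\sum t_iu_i$ of degree $2$ and $4$.\proofend

\bigskip\noindent
Proposition \ref{bound} rests on the next lemma, which is the heart of
the argument.

\begin{lemma}\label{torus}
Let $\fh\subset\so(n)$ be the holonomy algebra of a manifold with a
parallel spinor $\psi$, and let $\ft\subset\fh$ be a maximal abelian
subalgebra. Then $\fh$ is semisimple and, for a suitable orthonormal
basis of $\R^n$, the space $\ft$ is spanned by vectors of the form
$\eps_i-\eps_j$.
\end{lemma}

\noindent{\bf Proof:} Consider the curvature tensors $R$ at all
points, carried to the base point by parallel transport along all
paths. By the Ambrose-Singer theorem their values span $\fh$. Being
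symmetric, they lie in $\fh\otimes\fh$. For a subalgebra
$\fg\subset\so(n)$ with orthonormal basis $\{E_s\}$ define
$$C_\fg:=-\sum_s\ad(E_s)\otimes\ad(E_s)\quad\text{on }\so(n)\otimes\so(n).$$
We claim that
\begin{equation}\label{eigen}
C_\fh R=2R.
\end{equation}
For $\fg=\so(n)$ and $u,v\in\R^n$ one has
$$-\sum_sE_su\otimes E_sv=v\otimes u-(u,v)\sum_ae_a\otimes e_a.$$
All contractions of $R\in(\R^n)^{\otimes 4}$ vanish, since the metric
is Ricci-flat. Therefore $C_{\so(n)}$ acts on $R$ as the sum of the
four transpositions which exchange one of the first two indices with
one of the last two. By the Bianchi identity
$$(C_{\so(n)}R)_{abcd}=(R_{cbad}+R_{acbd})+(R_{dbca}+R_{adcb})=2R_{abcd}.$$
Now compute $C_{\so(n)}R$ in a basis adapted to
$\so(n)=\fh\oplus\fh^\perp$. The basis vectors in $\fh$ contribute
$C_\fh R\in\fh\otimes\fh$. The others contribute an element of
$\fh^\perp\otimes\fh^\perp$, because $[\fh^\perp,\fh]\subset\fh^\perp$.
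Projecting to $\fh\otimes\fh$ gives (\ref{eigen}).

Like every subalgebra of $\so(n)$, $\fh$ is the orthogonal sum of its
centre and its simple ideals $\fk$. On $\fh\otimes\fh$ the operator
$C_\fh$ acts as $C_\fk$ on each summand $\fk\otimes\fk$ and as zero on
all other summands. So by (\ref{eigen}) every $R$ lies in
$\bigoplus\fk\otimes\fk$. As the values of these tensors span $\fh$,
the centre is zero and $2$ is an eigenvalue of $C_\fk$ on
$\fk\otimes\fk$ for every $\fk$.

We regard weights as vectors $\nu\in\ft$, so that $x\in\ft$ acts on
the weight space by $\sqrt{-1}\,(\nu,x)$. Let $\theta$ be the highest
root of $\fk$ and $\rho$ half the sum of its positive roots. The
Casimir operator $-\sum E_s^2$ of $\fk$ acts on the irreducible module
of highest weight $\nu$ by $c(\nu)=(\nu,\nu+2\rho)$. If this module
occurs in $\fk_\C\otimes\fk_\C$, then $2\theta-\nu$ is a sum of
positive roots, so
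$c(2\theta)-c(\nu)=(2\theta-\nu,2\theta+\nu+2\rho)\geq 0$. Hence
$C_\fk$ acts on it by
$$\tfrac12c(\nu)-c(\theta)\leq\tfrac12c(2\theta)-c(\theta)=|\theta|^2.$$
We conclude that $|\theta|^2\geq 2$.

Choose the basis of $\R^n$ so that every $x\in\ft$ has the form
$\sum x_i\eps_i$. The Clifford multiplications by the $\eps_i$ commute
and have square $-1$. Since $\ft$ annihilates $\psi$, it annihilates
the components of $\psi$ in their joint eigenspaces. A non-zero
component yields a relation $\sum\pm x_i=0$ on $\ft$. After changing
the signs of some basis vectors it reads $\sum x_i=0$.

Recall that for every root $\beta$ and every weight $\nu$ of a
finite-dimensional module
\begin{equation}\label{integral}
2(\nu,\beta)/|\beta|^2\in\Z.
\end{equation}
Applied to the module $\C^n$, this says that the coroot
$x=2\beta/|\beta|^2$ has integer coordinates $x_i$. If $\beta$ is a
long root of $\fk$, then $0<\sum x_i^2=4/|\theta|^2\leq 2$. Together
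with $\sum x_i=0$ this leaves only $x=\eps_i-\eps_j$. Finally, the
long roots of $\fk$ span $\ft\cap\fk$, because the Weyl group acts
irreducibly on this space.\proofend

\bigskip\noindent
{\bf Proof of Proposition \ref{bound}:} Let $\fh\subset\so(n)$ be the
holonomy algebra of $N$ and put $V:=\C^n$. The holonomy group is
connected, so $\R^n$ is an irreducible $\fh$-module. The commutant of
$\fh$ in $\mathrm{End}(\R^n)$ is closed under transposition, and its
symmetric elements are scalars. If $V$ is reducible, the commutant has
dimension $>1$ and so contains a skew element $J\neq 0$. Then $J^2$ is
a negative scalar and $N$ is K\"ahler. From now on let $V$ be
irreducible.

Take the basis of Lemma \ref{torus}. Divide $\{1,\ldots,m\}$ into
{\it blocks}, with $i$ and $j$ in the same block if
$\eps_i-\eps_j\in\ft$. By the lemma $\ft$ consists of all
$\sum x_i\eps_i$ whose coordinates add up to zero over each block.
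Counted with multiplicity, the weights of $V$ are
$\pm\lambda_1,\ldots,\pm\lambda_m$, and one more weight $0$ if $n$ is
odd, where $\lambda_i$ is the orthogonal projection of $\eps_i$ to
$\ft$. If $i$ lies in a block $B$ of size $k$, then
$$\lambda_i=\eps_i-\frac1k\sum_{j\in B}\eps_j,\qquad
(\lambda_i,\lambda_j)=
\begin{cases}\delta_{ij}-1/k&\text{if }j\in B,\\ 0&\text{if }j\notin B.\end{cases}$$
Irreducibility gives the following criterion.
\begin{itemize}
\item[$(*)$] If some $x\in\ft$ has $x_i=1$, $x_j=-1$ and $|x_l|<1$
for all other $l$, then $\lambda_i+\lambda_j$ is a root.
\end{itemize}
Indeed, let $U$ be the sum of the weight spaces $V_\nu$ for which
$(\nu,x)$ is maximal. It has a basis of two vectors, of weights
$\lambda_i$ and $-\lambda_j$. Choose the positive roots so that they
are non-negative on $x$. Then the positive root vectors map $U$ into
$U$. They cannot all annihilate $U$, since the highest weight vectors
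of $V$ span a line. So the two weights differ by a root, which proves
$(*)$.

Since $n\geq 2$ we have $\ft\neq 0$, so some block has size $k\geq 2$.
Let $i\neq j$ lie in any such block. By $(*)$ with $x=\eps_i-\eps_j$,
the vector $\beta=\lambda_i+\lambda_j$ is a root. As
$|\beta|^2=2-4/k$ is not zero, the block contains a third index $l$,
and
$$2(\lambda_l,\beta)/|\beta|^2=-2/(k-2).$$
By (\ref{integral}) we get $k=3$ or $k=4$.

There is only one such block. For if $i$ and $j$ lay in two different
ones, then $(*)$ with
$x=\lambda_i/|\lambda_i|^2-\lambda_j/|\lambda_j|^2$ would give a root
$\beta=\lambda_i+\lambda_j$ with $|\beta|^2\geq 4/3$. For $l\neq i$ in
the block of $i$ we would have $0<|2(\lambda_l,\beta)|\leq 2/3$,
contradicting (\ref{integral}).

Thus $\fh$ has rank $k-1$, and $V$ has $2k$ non-zero weights, each of
multiplicity one. So $n=2k+\dim V_0$. Since $V$ is generated from its
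highest weight vector by the lowering operators of the simple roots
$\beta$, the space $V_0$ is the sum of the images of the $V_\beta$
under these operators. Hence $\dim V_0$ is at most the number of
simple roots which are weights of $V$. For $k=3$ there are only two
simple roots, so $6\leq n\leq 8$. For $k=4$ no weight is a root, by
(\ref{integral}), since $2(\lambda_l,\lambda_i)/|\lambda_i|^2=-2/3$
for $l\neq i$ in the block. In this case $n=8$.\proofend

\heading{Relations to earlier work}
The statements in Sections 1 and 2 are known, and our contribution is
the proof. It shares with the proof in \cite{De01} the use of Theorem
\ref{stolz} and Futaki's passage to the de Rham factors. From there on
the earlier proof depends, through \cite{Fu93}, on Berger's theorem
and the study of invariant spinors for the groups in his list. It also
quotes Apte's formula and the algebra of $2$-forms under $Spin(7)$.
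Section 3 replaces all of these.

Pairing $p_1$ with a parallel form to obtain the $L^2$-norm of the
curvature is an old idea. It is due to Apte for K\"ahler manifolds
(cf. \cite{Be87}, 2.80), and the second part of Proposition
\ref{pont} is that classical computation. Joyce used the idea for
$G_2$ (cf. \cite{Jo96}) and Dessai for $Spin(7)$. The link between the
equation $\xi\cdot\psi=0$ and a $4$-form built from $\psi$ is familiar
from the theory of instantons (cf. \cite{HaNo12}).

For $\fh=\so(n)$, equation (\ref{eigen}) is the Ricci-flat case of an
identity of B\"ohm and Wilking (cf. \cite{BoWi08}, Lemma 2.1). It
appears as an eigenvalue equation in \cite{Ha26}, Section 2. For the
individual groups in Berger's list the spaces of curvature tensors
were computed by Alekseevskii (cf. \cite{Al68}). Roots and weights
were used by Schwachh\"ofer to classify holonomy algebras (cf.
\cite{Sc01}), and $(*)$ is a form of the standard fact that the edges
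of a weight polytope are parallel to roots. We are not aware of an
earlier argument which projects the eigenvalue equation to an unknown
holonomy algebra in order to find its maximal torus.

\begin{finalremark}
\begin{enumerate}
\item Theorem \ref{firstpont} needs no holonomy theory at all. It
follows from Theorem \ref{stolz} and the first part of Proposition
\ref{pont}, applied to $M$ itself.
\item The two values $k=3$ and $k=4$ in the last proof are realized by
the holonomy groups $G_2$ and $Spin(7)$. This fact is not used.
\end{enumerate}
\end{finalremark}

\begin{thebibliography}{BoWi08}

\bibitem[Al68]{Al68} D. V. Alekseevskii, {\it Riemannian spaces with
exceptional holonomy groups}, Funct. Anal. Appl. 2 (1968), 97--105.

\bibitem[Be55]{Be55} M. Berger, {\it Sur les groupes d'holonomie
homog\`ene des vari\'et\'es \`a connexion affine et des vari\'et\'es
riemanniennes}, Bull. Soc. Math. France 83 (1955), 279--330.

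\bibitem[Be87]{Be87} A. L. Besse, {\it Einstein manifolds}, Springer,
1987.

\bibitem[BoWi08]{BoWi08} C. B\"ohm and B. Wilking, {\it Manifolds with
positive curvature operators are space forms}, Ann. of Math. 167
(2008), 1079--1097.

\bibitem[De01]{De01} A. Dessai, {\it On the topology of scalar-flat
manifolds}, Bull. London Math. Soc. 33 (2001), 203--209;
arXiv:math/0006149.

\bibitem[Fu93]{Fu93} A. Futaki, {\it Scalar-flat closed manifolds not
admitting positive scalar curvature metrics}, Invent. Math. 112
(1993), 23--29.

\bibitem[GrLa80]{GrLa80} M. Gromov and H. B. Lawson, {\it The
classification of simply connected manifolds of positive scalar
curvature}, Ann. of Math. 111 (1980), 423--434.

\bibitem[Ha26]{Ha26} M. Hammerl, {\it A Berger criterion for conformal
holonomy}, arXiv:2612.22576.

\bibitem[HaNo12]{HaNo12} D. Harland and C. N\"olle, {\it Instantons
and Killing spinors}, J. High Energy Phys. 03 (2012), 082;
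arXiv:1109.3552.

\bibitem[Hi74]{Hi74} N. Hitchin, {\it Harmonic spinors}, Adv. Math. 14
(1974), 1--55.

\bibitem[Hu72]{Hu72} J. E. Humphreys, {\it Introduction to Lie
algebras and representation theory}, Springer, 1972.

\bibitem[Jo96]{Jo96} D. D. Joyce, {\it Compact Riemannian
$7$-manifolds with holonomy $G_2$, I and II}, J. Differential Geom. 43
(1996), 291--328 and 329--375.

\bibitem[LaMi89]{LaMi89} H. B. Lawson and M.-L. Michelsohn, {\it Spin
geometry}, Princeton University Press, 1989.

\bibitem[Ol05]{Ol05} C. Olmos, {\it A geometric proof of the Berger
holonomy theorem}, Ann. of Math. 161 (2005), 579--588.

\bibitem[Sc01]{Sc01} L. J. Schwachh\"ofer, {\it Connections with
irreducible holonomy representations}, Adv. Math. 160 (2001), 1--80.

\bibitem[Si62]{Si62} J. Simons, {\it On the transitivity of holonomy
systems}, Ann. of Math. 76 (1962), 213--234.

\bibitem[St92]{St92} S. Stolz, {\it Simply connected manifolds of
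positive scalar curvature}, Ann. of Math. 136 (1992), 511--540.

\bibitem[Wa89]{Wa89} M. Y. Wang, {\it Parallel spinors and parallel
forms}, Ann. Global Anal. Geom. 7 (1989), 59--68.

\end{thebibliography}

\end{document}
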